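\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\setlist[enumerate,1]{label=(\arabic*), ref=(\arabic*)}

\newcommand{\defn}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
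\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\lbar}{\overline{\lambda}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title[Term equivalent groups and their varieties]{Term equivalent finite \(p\)-groups\\ which generate different varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a negative answer to Cooper's Problem~6.47 in the Kourovka Notebook: when a word in two variables defines a new group operation on a group \(G\), the new group need not belong to the variety generated by \(G\). For every prime \(p\) there is a counterexample which is a finite \(p\)-group, and in which the old operation is in turn a word in the new one. More precisely, we construct arbitrarily large families of term equivalent finite \(p\)-groups which generate pairwise incomparable varieties. As a consequence, distinct varieties of nilpotent groups can be isomorphic as concrete categories. The new operations are obtained by gluing two comultiplications on a free object of rank one.
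\end{abstract}

\maketitle

\section*{Introduction}

Any word \(v(x,y)\) determines a binary operation on a group \(G\). Sometimes this operation is again a group operation, and we then write \(G_{v}\) for the resulting group. On a non-abelian free group this happens only for \(xy\) and \(yx\)~\cite{Neumann:Kertesz}, but on a nilpotent group of class two every word \(xy[x,y]^{k}\) will do; see~\cite{HS}. The relation between \(G\) and \(G_{v}\) was studied by Street~\cite{Street} and Cooper~\cite{Cooper}; for related work on finite groups and on free nilpotent groups, see~\cite{KS} and~\cite[Section~6]{IS}. The two groups need not be isomorphic, since \(G_{v}\) may be abelian when \(G\) is not. Cooper asked whether \(G_{v}\) at least inherits the laws of \(G\)~\cite[Problem~6.47]{Kourovka}:
\begin{quote}
  \emph{Does \(G_{v}\) always lie in the variety \(\var(G)\) generated by \(G\)?}
\end{quote}
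As far as we know, this has remained open.

In this paper we show that the answer is no, even for finite \(p\)-groups, and even when the passage from \(G\) to \(G_{v}\) can be undone. Two group structures on the same set are \defn{term equivalent} if each of the two multiplications is given by a word in the other. They then have the same subgroups, normal subgroups, endomorphisms and word maps. We prove the following.

\begin{maintheorem}
  Let \(p\) be a prime and \(m\geq 2\). There exist a finite \(p\)-group \(G\) and words \(v_{1}=xy\), \(v_{2}\), \dots, \(v_{m}\) in two variables such that each \(G_{v_{i}}\) is a group which is term equivalent to \(G\), and
  \[
    G_{v_{i}}\notin\var(G_{v_{j}})\qquad\text{whenever \(i\neq j\).}
  \]
  In particular, \(G_{v_{2}}\) does not lie in the variety generated by \(G\).
\end{maintheorem}

Group operations given by words also appear in the description of two-step nilpotent varieties by Geenis, Hartl and Van der Linden~\cite{GHV}. There, the group structure on the algebras of a variety comes from a \emph{chosen} comultiplication \(E\to E+E\) on the free algebra of rank one. Everything is then read off from the free algebras of ranks one and two, and a map \(H\) measures how far a unary operation is from being additive; for groups of class two it sends the \(\lambda\)-th power operation to \(\binom{\lambda}{2}\). We take from that work the view that the comultiplication is a datum which we are free to change. In order to control the change made here it is enough to have nilpotency \emph{in rank two}. If the two-generator subgroups of a finite \(p\)-group \(L\) have small class, then the binomial coefficients which measure the non-additivity of \(x\mapsto x^{\lambda}\) are highly divisible by \(p\) for \(\lambda\) close to \(1\). The comultiplication \((x^{\lambda}y^{\lambda})^{1/\lambda}\) on \(L\) can then be glued to the usual comultiplication \(xy\) on any group \(K\) whose derived subgroup has small exponent (Proposition~\ref{prop:gluing}).

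Laws in more variables are not subject to this control. We construct \(K\) and \(L\) so that in each of them a word in eight variables takes central values, given by one and the same function of the exponent sums of its arguments. In a central product of \(K\) and \(L\), the equality of these two words is a law. The glued operation replaces the arguments of one word by their \(\lambda\)-th powers and leaves the other word alone. Our function detects the difference, so the law is lost.

The group \(K\) is an explicit group of triangular matrices in characteristic \(p\). The group \(L\) comes from rational Lie algebras whose two-generator subalgebras have class less than \(s\), while their own class is exponential in \(s\). Their existence rests on a count of relations in the manner of Golod~\cite{Golod}; a lower bound of this exponential type for Engel Lie algebras is due to Adian and Repin~\cite{AR}. We need the count to produce prescribed irreducible representations, so we carry it out in full.

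\subsection*{Structure of the paper}
Section~\ref{sec:verbal} recalls the basic properties of group operations given by words and proves the gluing result. Section~\ref{sec:realisations} reduces the Main Theorem to the existence of the groups \(K\) and \(L\), which are constructed in Section~\ref{sec:K} and Section~\ref{sec:L}. Section~\ref{sec:main} completes the proof and derives a consequence for varieties of groups viewed as categories.

\section{Group operations given by words}\label{sec:verbal}

\subsection{Conventions and notation}
Throughout, \(p\) is a fixed prime. We write \([g,h]=ghg^{-1}h^{-1}\). Longer commutators and Lie brackets are left-normed unless the brackets are displayed. The lower central series of a group \(G\) is \((\gamma_{i}(G))_{i\geq 1}\), and \(G'=\gamma_{2}(G)\). The free group on \(x\), \(y\) is \(F_{2}\). The variety \(\var(G)\) consists of the groups which satisfy all laws of \(G\), or equivalently, of the quotients of subgroups of powers of \(G\)~\cite{Neumann:Varieties}.

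\begin{definition}
  A word \(v\in F_{2}\) is \defn{admissible} for a group \(G\) if \((g,h)\mapsto v(g,h)\) is a group operation on the underlying set of \(G\). The resulting group is written \(G_{v}\).
\end{definition}

\begin{lemma}\label{lem:admissible}
  Let \(v\) be admissible for \(G\). Then \(G\) and \(G_{v}\) have the same neutral element and the same power maps \(g\mapsto g^{k}\), \(k\in\Z\). Moreover, \(v\) is admissible for every group in \(\var(G)\), and any homomorphism \(X\to Y\) between such groups is also a homomorphism \(X_{v}\to Y_{v}\).
\end{lemma}

\begin{proof}
  Since \(v(1,1)=1\), the element \(1\) is neutral in \(G_{v}\). If \(a\) and \(b\) are the exponent sums of \(x\) and \(y\) in \(v\), then \(g=v(g,1)=g^{a}\) and \(g=v(1,g)=g^{b}\) for all \(g\in G\). Hence \(v(g,h)=gh\) whenever \(g\) and \(h\) commute, so that the powers agree. The group axioms for \(G_{v}\) therefore amount to the laws
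  \[
    v(v(x,y),z)=v(x,v(y,z))\text{,}\qquad v(x,1)=x=v(1,x)\text{,}\qquad v(x,x^{-1})=1
  \]
  of \(G\), and these hold throughout \(\var(G)\). Finally, homomorphisms preserve words.
\end{proof}

\begin{remark}
  Let \(E\) be the free group of rank one in \(\V=\var(G)\), so that the coproduct \(E+E\) in \(\V\) is free of rank two. By Lemma~\ref{lem:admissible}, an admissible word, taken modulo the laws of \(\V\), is the same thing as a comultiplication \(E\to E+E\) which makes \(E\) a cogroup. It differs from \(xy\) by an element of the kernel of \(E+E\to E\times E\), which is the cosmash product \(E\diamond E=(E+E)'\) of~\cite{GHV}.
\end{remark}

\begin{example}\label{ex:class-two}
  Suppose that \(G\) has class at most two. Then every element \([x,y]^{k}\) of \(E\diamond E\) yields an admissible word \(v=xy[x,y]^{k}\); this is a special case of~\cite[Section~4]{GHV}. The commutator of \(g\) and \(h\) in \(G_{v}\) is \([g,h]^{2k+1}\). Since \(\var(G)\) is defined by laws of the form \([x,y,z]\), \(x^{a}\) and \([x,y]^{b}\), it contains \(G_{v}\). So Cooper's question has a positive answer in class two.
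\end{example}

\begin{example}\label{ex:transport}
  Let \(L\) be a finite \(p\)-group, \(\lambda\) an integer prime to \(p\), and \(\lbar\) an inverse of \(\lambda\) modulo the exponent of \(L\). The word \(v=(x^{\lambda}y^{\lambda})^{\lbar}\) is admissible for \(L\), and \(g\mapsto g^{\lambda}\) is an isomorphism \(L_{v}\to L\). Hence the value in \(L_{v}\) of a word \(w\) at \((g_{1},\dots,g_{k})\) is the element
  \begin{equation}\label{eq:transport}
    w(g_{1}^{\lambda},\dots,g_{k}^{\lambda})^{\lbar}
  \end{equation}
  computed in \(L\).
\end{example}

Example~\ref{ex:transport} does not change the isomorphism type of a group. It becomes useful once we can apply it to one group while leaving another untouched.

\begin{proposition}\label{prop:gluing}
  Let \(s\geq 2\) and let \(q\geq s\) be a power of \(p\). Let \(K\) be a group such that the exponent of \(K'\) divides \(q\), and \(L\) a finite \(p\)-group whose two-generator subgroups have class less than \(s\). For each positive integer \(\lambda\equiv 1\pmod{q^{2}}\) there is a word \(v_{\lambda}\in F_{2}\) such that
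  \[
    v_{\lambda}=xy\quad\text{on \(K\)}\qquad\text{and}\qquad v_{\lambda}=(x^{\lambda}y^{\lambda})^{\lbar}\quad\text{on \(L\).}
  \]
  For \(\lambda=1\) we may take \(v_{1}=xy\).
\end{proposition}

\begin{proof}
  Suppose that \(\lambda>1\). The Hall--Petresco formula~\cite{Hall} provides words \(\tau_{i}\in\gamma_{i}(F_{2})\) such that
  \[
    x^{\lambda}y^{\lambda}=(xy)^{\lambda}\,\tau_{2}^{\binom{\lambda}{2}}\tau_{3}^{\binom{\lambda}{3}}\cdots\tau_{\lambda}\text{.}
  \]
  For \(1\leq l<s\), the integer \(l\binom{\lambda-1}{l}=(\lambda-1)\binom{\lambda-2}{l-1}\) is divisible by \(q^{2}\), while \(l<q\). So \(q\) divides \(\binom{\lambda-1}{l}\), and thus it divides \(\binom{\lambda}{i}=\binom{\lambda-1}{i}+\binom{\lambda-1}{i-1}\) for \(2\leq i<s\).

  Let \(\Pi\) be the normal subgroup of \(F_{2}\) generated by the \(q\)-th powers of the elements of \(F_{2}'\). We have just seen that \(x^{\lambda}y^{\lambda}\equiv(xy)^{\lambda}\) modulo \(\Pi\gamma_{s}(F_{2})\). Hence
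  \[
    (x^{\lambda}y^{\lambda})^{\lbar}=(xy)^{\lambda\lbar}\rho\sigma\qquad\text{for some \(\rho\in\Pi\) and \(\sigma\in\gamma_{s}(F_{2})\).}
  \]
  Put \(v_{\lambda}=xy\rho\). On \(K\) we have \(\rho=1\), and on \(L\) we have \(\sigma=1\) and \((xy)^{\lambda\lbar}=xy\).
\end{proof}

\section{Realising a function by a word}\label{sec:realisations}

From now on, \(F\) is the free group on \(x_{1}\), \dots, \(x_{8}\). For \(\uu=(u_{1},\dots,u_{8})\in F^{8}\), let \(A(\uu)\) be the integer matrix whose entry \(A_{ij}\) is the exponent sum of \(x_{i}\) in \(u_{j}\). We write \(\Delta_{k}(A)\) for the leading principal \(k\times k\) minor of an \(8\times 8\) matrix \(A\), so that \(\Delta_{1}(A)=A_{11}\) and \(\Delta_{8}(A)=\det(A)\).

\begin{definition}\label{def:realisation}
  A \defn{realisation} of a function \(f\colon M_{8}(\Z)\to\Fp\) is a quadruple \((X,\pi,z,w)\) which consists of a finite \(p\)-group \(X\), a homomorphism \(\pi\colon F\to X\), a central element \(z\in X\) of order \(p\) and a word \(w\in F\) such that
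  \[
    \pi(w(\uu))=z^{f(A(\uu))}\qquad\text{for all \(\uu\in F^{8}\).}
  \]
\end{definition}

The functions we shall realise are, for \(n\geq 1\),
\begin{equation}\label{eq:f}
  f_{n}(A)=
  \begin{cases}
    \Delta_{2}(A)^{2}\,\Delta_{8}(A)^{p-1}\bmod p & \text{if \(\Delta_{1}(A)\equiv 1\pmod{p^{n}}\),} \\
    0                                             & \text{otherwise.}
  \end{cases}
\end{equation}
On a scalar matrix \(tI\), the value of \(f_{n}\) is \(1\) if \(t\equiv 1\pmod{p^{n}}\) and \(0\) if not. This is the only property of \(f_{n}\) used in the present section. The factors \(\Delta_{2}\) and \(\Delta_{8}\) are there to make the two constructions possible.

\begin{proposition}\label{prop:criterion}
  Let \(n\geq 1\), \(s\geq 2\), and let \(q\geq s\) be a power of \(p\). Suppose that \((K,\pi_{K},z_{K},w_{K})\) and \((L,\pi_{L},z_{L},w_{L})\) are realisations of \(f_{n}\) such that
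  \begin{enumerate}
    \item the exponent of \(K'\) divides \(q\);
    \item the two-generator subgroups of \(L\) have class less than \(s\);
    \item\label{it:laws} \(w_{K}\) is a law of \(L\) and \(w_{L}\) is a law of \(K\).
  \end{enumerate}
  Then there is a finite \(p\)-group \(G\) for which all the words \(v_{\lambda}\) of Proposition~\ref{prop:gluing} are admissible. The groups \(G_{\lambda}=G_{v_{\lambda}}\) are term equivalent to \(G=G_{1}\), and \(G_{\kappa}\notin\var(G_{\lambda})\) whenever \(\kappa\not\equiv\lambda\pmod{p^{n}}\).
\end{proposition}

\begin{proof}
  Form the central product \(C=(K\times L)/\langle(z_{K},z_{L}^{-1})\rangle\). The common image \(z\) of \(z_{K}\) and \(z_{L}\) in \(C\) has order \(p\). Let \(\pi\colon F\to C\) be induced by \((\pi_{K},\pi_{L})\), and put \(G=\pi(F)\). Each \(v_{\lambda}\) is admissible for \(K\) and for \(L\), hence for \(K\times L\), hence for \(C\) and \(G\) by Lemma~\ref{lem:admissible}.

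  \emph{Term equivalence.} Given \(\lambda\), choose \(\lbar\) to be positive and congruent to \(1\) modulo \(q^{2}\). We evaluate the word \(v_{\lbar}\) using the operation \(v_{\lambda}\). On \(K_{v_{\lambda}}=K\) the result is the multiplication of \(K\). On \(L_{v_{\lambda}}\), by~\eqref{eq:transport}, it is
  \[
    v_{\lbar}(g^{\lambda},h^{\lambda})^{\lbar}=(g^{\lambda\lbar}h^{\lambda\lbar})^{\lambda\lbar}=gh\text{.}
  \]
  So we recover the original multiplication on \(K\times L\), and therefore on \(C\) and on \(G\). In other words, \((G_{\lambda})_{v_{\lbar}}=G\).

  \emph{A law of \(G_{\lambda}\).} Let \(\uu\in F^{8}\), \(A=A(\uu)\) and \(\uu^{\lambda}=(u_{1}^{\lambda},\dots,u_{8}^{\lambda})\), so that \(A(\uu^{\lambda})=\lambda A\). By Lemma~\ref{lem:admissible} and~\eqref{eq:transport}, the value in \(G_{\lambda}\) of a word \(w\in F\) at \(\pi(\uu)\) is the image in \(C\) of
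  \[
    \bigl(\pi_{K}(w(\uu)),\ \pi_{L}(w(\uu^{\lambda}))^{\lbar}\bigr)\in K\times L\text{.}
  \]
  Using~\ref{it:laws} and \(\lbar\equiv 1\pmod p\), we find that
  \begin{equation}\label{eq:values}
    w_{K}(\pi(\uu))=z^{f_{n}(A)}\quad\text{and}\quad w_{L}(\pi(\uu))=z^{f_{n}(\lambda A)}\qquad\text{in \(G_{\lambda}\).}
  \end{equation}
  Every \(8\)-tuple of elements of \(G\) is of the form \(\pi(\uu)\), and powers in \(G_{\lambda}\) are those of \(G\). Hence \(G_{\lambda}\) satisfies the law
  \begin{equation}\label{eq:law}
    w_{K}(x_{1}^{\lambda},\dots,x_{8}^{\lambda})=w_{L}(x_{1},\dots,x_{8})\text{.}
  \end{equation}

  \emph{This law fails in \(G_{\kappa}\).} Choose \(t\) with \(t\kappa\equiv 1\pmod{p^{n}}\), and substitute \(\pi(x_{j}^{t})\) for \(x_{j}\) in~\eqref{eq:law}. By~\eqref{eq:values} for \(G_{\kappa}\), the left-hand side becomes \(z^{f_{n}(t\lambda I)}\) and the right-hand side becomes \(z^{f_{n}(t\kappa I)}=z\). If \(\kappa\not\equiv\lambda\pmod{p^{n}}\), then \(f_{n}(t\lambda I)=0\), so the two sides differ.
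\end{proof}

Since \(\lambda\) and \(\kappa\) are congruent to \(1\) modulo \(q^{2}\), the proposition is of use only when \(q^{2}<p^{n}\). In the next two sections we realise \(f_{n}\) with \(s\) and \(q\) growing linearly in \(n\).

\section{A realisation by triangular matrices}\label{sec:K}

The aim of this section is the following result.

\begin{proposition}\label{prop:K}
  Let \(n\geq 1\), let \(s\) be an integer with \(s>p^{8}\) and \(s\geq n(p-1)+3\), and let \(q\geq s\) be a power of \(p\). Then \(f_{n}\) has a realisation \((K,\pi,z,w)\) such that the exponent of \(K'\) divides \(q\), and \(w\) is a law of every group whose two-generator subgroups have class less than \(s\).
\end{proposition}

Throughout this section, \(Q=p^{n}\) and \(r=n(p-1)+1\). We work over the finite local ring
\[
  S=\Fp[\varepsilon,\eta_{1},\dots,\eta_{8}]\big/\bigl((\varepsilon^{(s+1)Q})+(\eta_{1},\dots,\eta_{8})^{p^{8}+1}\bigr)\text{.}
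\]
Its maximal ideal is written \(\mm\), and \(\nn\) is the ideal generated by the \(\eta_{i}\). We fix \(\uu\in F^{8}\), and write \(A=A(\uu)\) and \(\Delta_{k}=\Delta_{k}(A)\).

\subsection{Two affine representations}
Let \(\Aff(S)\) be the group of the matrices \(\bigl(\begin{smallmatrix}\chi&\beta\\0&1\end{smallmatrix}\bigr)\) with \(\chi\in 1+\mm\) and \(\beta\in S\). We write a homomorphism \(F\to\Aff(S)\) as a pair \((\chi,\beta)\) of functions on \(F\). For \(g\), \(h\in F\) we then have
\begin{equation}\label{eq:affine}
  \beta([g,h])=(\chi(g)-1)\beta(h)-(\chi(h)-1)\beta(g)\text{.}
\end{equation}
If \(h\in F'\), then \(\chi(h)=1\), so that \(\beta([g,h])=(\chi(g)-1)\beta(h)\) and \(\beta(ghg^{-1})=\chi(g)\beta(h)\).

We define two such homomorphisms \((\chi,\beta)\) and \((\chi_{0},\beta_{0})\) by
\[
  \chi(x_{1})=1+\varepsilon\text{,}\qquad\chi(x_{i})=1\quad(i\neq 1)\text{,}\qquad\chi_{0}(x_{i})=1+\eta_{i}\quad(1\leq i\leq 8)\text{,}
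\]
where both \(\beta\) and \(\beta_{0}\) send \(x_{2}\) to \(1\) and the other generators to \(0\). We also need two words in \(F'\). The first is
\[
  c=[x_{1},[x_{1},\dots,[x_{1},x_{2}]\dots]]\text{,}
\]
in which \(x_{1}\) occurs \(s\) times. For the second, let \(y_{1}\), \dots, \(y_{p^{8}-1}\) be the non-trivial words \(x_{1}^{i_{1}}\cdots x_{8}^{i_{8}}\) with \(0\leq i_{j}<p\), in any order, and put
\[
  b=[y_{1},[y_{2},\dots,[y_{p^{8}-1},[x_{1},x_{2}]]\dots]]\text{.}
\]
Let \(D\) be the product of all \(p^{8}-1\) non-zero \(\Fp\)-linear forms in \(\eta_{1}\), \dots, \(\eta_{8}\).

\begin{lemma}\label{lem:affine-values}
  With this notation:
  \begin{enumerate}
    \item\label{it:c} \(\beta(c(\uu))=\varepsilon^{s}\theta\), where \(\theta\) is a polynomial in \(\varepsilon\) with constant term \(\Delta_{1}^{s-1}\Delta_{2}\);
    \item\label{it:c0} \(\beta_{0}(c(\uu))=0\);
    \item\label{it:b} \(\beta_{0}(b(\uu))=\Delta_{8}^{p-1}D\ell\), where \(\ell\) is a linear form in the \(\eta_{i}\) in which the coefficient of \(\eta_{1}\) is \(\Delta_{2}\).
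  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{it:c} We have \(\chi(u_{j})=(1+\varepsilon)^{A_{1j}}\), and \(\beta(u_{j})\) is a polynomial in \(\varepsilon\) with constant term \(A_{2j}\). By~\eqref{eq:affine}, \(\beta([u_{1},u_{2}])\equiv\varepsilon\Delta_{2}\) modulo \(\varepsilon^{2}\). The remaining commutators multiply this element by \((\chi(u_{1})-1)^{s-1}\).

  \ref{it:c0} The same computation gives \(\beta_{0}(c(\uu))\in\nn^{s}\), and \(\nn^{s}=0\) because \(s>p^{8}\).

  \ref{it:b} Put \(\ell_{j}=\sum_{i}A_{ij}\eta_{i}\). Then \(\chi_{0}(u_{j})-1\equiv\ell_{j}\) modulo \(\nn^{2}\) and \(\beta_{0}(u_{j})\equiv A_{2j}\) modulo \(\nn\). So \(\beta_{0}([u_{1},u_{2}])\) is congruent modulo \(\nn^{2}\) to \(\ell=A_{22}\ell_{1}-A_{21}\ell_{2}\), in which the coefficient of \(\eta_{1}\) is \(\Delta_{2}\). By~\eqref{eq:affine}, \(\beta_{0}(b(\uu))\) is a product of \(p^{8}\) elements of \(\nn\), so only their linear terms matter:
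  \[
    \beta_{0}(b(\uu))=\ell\prod_{0\neq(i_{1},\dots,i_{8})\in\Fp^{8}}(i_{1}\ell_{1}+\cdots+i_{8}\ell_{8})\text{.}
  \]
  The product equals \(D\) if \(A\) is invertible modulo \(p\), and otherwise one of its factors is zero.
\end{proof}

\subsection{The triangular representation}
Put \(k_{1}=1\), and let \(k_{2}\), \dots, \(k_{r}\) be a list in which each of the numbers \(1\), \(p\), \dots, \(p^{n-1}\) occurs \(p-1\) times. Thus
\begin{equation}\label{eq:sum}
  k_{1}+\cdots+k_{r}=Q\text{.}
\end{equation}
Since \(a\mapsto a^{k_{l}}\) is a ring endomorphism of \(S\), the pair \((\chi_{l},\beta_{l})=(\chi^{k_{l}},\beta^{k_{l}})\) is again a homomorphism \(F\to\Aff(S)\), for \(1\leq l\leq r\).

Let \(B\) be the group of upper triangular matrices over \(S\) with rows and columns numbered \(0\), \dots, \(r+1\) and with diagonal entries in \(1+\mm\). It is a finite \(p\)-group. Put \(\delta_{l}=\chi_{l}\chi_{l+1}\cdots\chi_{r}\) for \(0\leq l\leq r\), and \(\delta_{r+1}=1\). We define \(\tilde{\pi}\colon F\to B\) by letting \(\tilde{\pi}(x_{i})\) have the entry \(\delta_{l}(x_{i})\) at \((l,l)\), the entry \(\beta_{l}(x_{i})\delta_{l+1}(x_{i})\) at \((l,l+1)\), and zeros elsewhere.

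Taking the \(2\times 2\) block in rows and columns \(l\), \(l+1\) and dividing it by its lower right entry is a homomorphism \(B\to\Aff(S)\). Its composite with \(\tilde{\pi}\) agrees with \((\chi_{l},\beta_{l})\) on the generators, hence everywhere. In particular, for \(h\in F'\) the matrix \(\tilde{\pi}(h)\) is unitriangular, with superdiagonal \((\beta_{0}(h),\dots,\beta_{r}(h))\).

We write \(J\) for the matrix unit at \((0,r+1)\), and consider the word
\[
  w=[b,\ x_{1}cx_{1}^{-1},\ \underbrace{c,\dots,c}_{r-1}]\text{.}
\]

\begin{lemma}\label{lem:corner}
  We have \(\tilde{\pi}(w(\uu))=1+aJ\), where
  \[
    a=\Delta_{1}^{s-1}\Delta_{2}\Delta_{8}^{p-1}\cdot\varepsilon^{sQ}(1+\varepsilon)^{\Delta_{1}}\cdot D\ell\text{.}
  \]
\end{lemma}

\begin{proof}
  Write the images of the \(r+1\) entries of the commutator \(w(\uu)\) as \(1+X_{0}\), \dots, \(1+X_{r}\). The \(X_{l}\) are strictly upper triangular, and any product of \(r+2\) such matrices is zero. So \(\tilde{\pi}(w(\uu))-1\) is the Lie bracket \([X_{0},\dots,X_{r}]\). This bracket is a signed sum of products of \(X_{0}\), \dots, \(X_{r}\) in various orders, and the only one which starts with \(X_{0}\) is \(+X_{0}X_{1}\cdots X_{r}\).

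  Each of these products is a multiple of \(J\). Its coefficient is the product of the \((0,1)\)-entry of the first factor, the \((1,2)\)-entry of the second factor, and so on. By Lemma~\ref{lem:affine-values}\ref{it:c0}, the \((0,1)\)-entries of \(X_{1}\), \dots, \(X_{r}\) vanish. Hence only \(X_{0}X_{1}\cdots X_{r}\) contributes, and by~\eqref{eq:sum},
  \[
    a=\beta_{0}(b(\uu))\cdot\chi(u_{1})\beta(c(\uu))\cdot\prod_{l=2}^{r}\beta(c(\uu))^{k_{l}}=\Delta_{8}^{p-1}D\ell\cdot(1+\varepsilon)^{\Delta_{1}}\cdot\varepsilon^{sQ}\theta^{Q}\text{.}
  \]
  Finally, \(\theta^{Q}\) is congruent modulo \(\varepsilon^{Q}\) to the constant term of \(\theta\), and \(\varepsilon^{(s+1)Q}=0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
  The elements
  \[
    \varepsilon^{sQ}(1+\varepsilon)^{t}D\eta_{i}\qquad(0\leq t<Q,\ 1\leq i\leq 8)
  \]
  of \(S\) are linearly independent over \(\Fp\); let \(U\) be their span. Let \(\psi\colon U\to\Fp\) be the linear form which takes the value \(1\) on the basis element with \(t=i=1\) and \(0\) on all others. Note that \(U\) is annihilated by \(\nn\) and by \(\varepsilon^{Q}=(1+\varepsilon)^{Q}-1\). Hence the element \(a\) of Lemma~\ref{lem:corner} lies in \(U\), and \(\psi(a)=0\) unless \(\Delta_{1}\equiv 1\pmod Q\), in which case \(\psi(a)=\Delta_{2}^{2}\Delta_{8}^{p-1}\). That is,
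  \begin{equation}\label{eq:psi}
    \psi(a)=f_{n}(A)\text{.}
  \end{equation}

  Conjugation by \(\tilde{\pi}(g)\) multiplies \(J\) by \(\delta_{0}(g)=\chi_{0}(g)\chi(g)^{Q}\). This element lies in \(1+\nn+\varepsilon^{Q}S\), so it acts trivially on \(U\). Therefore \(1+UJ\) is a central subgroup of the subgroup \(\tilde{K}=\tilde{\pi}(F)(1+UJ)\) of \(B\). Put
  \[
    K=\tilde{K}/(1+\Ker(\psi)J)\text{,}
  \]
  let \(\pi\colon F\to K\) be induced by \(\tilde{\pi}\), and let \(z\) be the class of any \(1+a_{0}J\) with \(\psi(a_{0})=1\). By Lemma~\ref{lem:corner} and~\eqref{eq:psi}, \((K,\pi,z,w)\) realises \(f_{n}\).

  An element \(1+X\) of \(\tilde{K}'\) is unitriangular of size \(r+2\leq s\leq q\), so that \((1+X)^{q}=1+X^{q}=1\). Lastly, \(c\) is a commutator of weight \(s+1\) in two variables. So \(c\), and with it \(w\), vanishes on any group whose two-generator subgroups have class less than \(s\).
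\end{proof}

\section{A realisation whose two-generator subgroups have small class}\label{sec:L}

Here we realise \(f_{n}\) by writing it as a polynomial function. The degree of this polynomial is exponential in \(n\), so we need groups of very large class in which two elements always generate a subgroup of small class.

\subsection{Counting relations}
Let \(\ff=\bigoplus_{N\geq 1}\ff_{N}\) be the free Lie algebra over \(\Q\) on \(x_{1}\), \dots, \(x_{8}\). An \(8\times 8\) matrix \(A\) acts on it as the endomorphism which sends \(x_{j}\) to \(\sum_{i}A_{ij}x_{i}\). We use two classical facts, due to Witt and Brandt~\cite{Reutenauer}. The first is that \(\dim\ff_{N}\leq 8^{N}/N\). The second is that the character of \(\GL_{8}\) on \(\ff_{N}\) is
\begin{equation}\label{eq:brandt}
  A\longmapsto\frac{1}{N}\sum_{d\mid N}\mu(d)\tr(A^{d})^{N/d}\text{,}
\end{equation}
where \(\mu\) is the M\"obius function. For a partition \(\nu=(\nu_{1}\geq\cdots\geq\nu_{8})\), we write \(S_{\nu}\) for the irreducible polynomial representation of \(\GL_{8}(\Q)\) of highest weight \(\nu\); see~\cite{FH} for the representation theory used below.

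Given \(s\geq 2\), let \(\jj\) be the ideal of \(\ff\) generated by all brackets \([Z_{1},\dots,Z_{s}]\) in which \(Z_{1}\), \dots, \(Z_{s}\in\{X,Y\}\) for some \(X\), \(Y\in\ff\). The two-generator subalgebras of \(\ff/\jj\) then have class less than \(s\). The ideal \(\jj\) is stable under all endomorphisms of \(\ff\). In particular it is graded, and each \(\jj_{N}\) is a subrepresentation of \(\ff_{N}\).

\begin{lemma}\label{lem:relations}
  For all \(N\geq 1\), we have \(\dim\jj_{N}\leq 8^{N}\,2^{-s}(3N)^{16}\).
\end{lemma}

\begin{proof}
  Let \(\mathcal{B}\) be a homogeneous basis of \(\ff_{1}\oplus\cdots\oplus\ff_{N}\), and write \(|a|\) for the degree of \(a\in\mathcal{B}\). Put \(X=\sum_{a}\xi_{a}a\) and \(Y=\sum_{a}\xi_{a}'a\), where the \(\xi_{a}\), \(\xi_{a}'\) are commuting indeterminates, and give \(\xi_{a}\) and \(\xi_{a}'\) the weight \(|a|\). Each of the \(2^{s}\) brackets \([Z_{1},\dots,Z_{s}]\) is a form of degree \(s\) in these indeterminates. In it, the coefficient of a monomial of weight \(k\) is an element of \(\ff_{k}\).

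  The space \(\jj_{N}\) is contained in the ideal generated by all these coefficients. An element \(R\in\ff_{k}\) with \(k\leq N\) generates an ideal whose component of degree \(N\) is spanned by the \(8^{N-k}\) brackets \([R,x_{i_{1}},\dots,x_{i_{N-k}}]\). Hence \(\dim\jj_{N}\leq 8^{N}2^{s}\Sigma\), where \(\Sigma\) is the coefficient of \(t^{s}\) in
  \[
    \Phi(t)=\prod_{a\in\mathcal{B}}(1-8^{-|a|}t)^{-2}\text{.}
  \]
  Since \((1-\xi)^{-1}\leq\exp(2\xi)\) for \(0\leq\xi\leq 1/2\), we find
  \[
    4^{s}\Sigma\leq\Phi(4)\leq\exp\Bigl(16\sum_{a\in\mathcal{B}}8^{-|a|}\Bigr)\leq\exp\Bigl(16\sum_{k=1}^{N}\frac{1}{k}\Bigr)\leq(3N)^{16}\text{.}\qedhere
  \]
\end{proof}

We call a partition \(\nu=(\nu_{1}\geq\cdots\geq\nu_{8})\) \defn{balanced} if \(\nu_{8}\geq 1\) and \(\nu_{8}\geq 8(\nu_{1}-\nu_{8})^{2}\).

\begin{lemma}\label{lem:multiplicity}
  There is an absolute constant \(N_{0}\) with the following property. If \(N\geq N_{0}\) and \(2^{s}>N^{55}\), then \(S_{\nu}\) occurs in \(\ff_{N}/\jj_{N}\) for every balanced partition \(\nu\) of \(N\).
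\end{lemma}

\begin{proof}
  The multiplicity of \(S_{\nu}\) in \(\ff_{N}\) is the inner product of its character with~\eqref{eq:brandt} on the unitary group \(U(8)\). By Schur--Weyl duality, the term with \(d=1\) contributes \(d_{\nu}/N\), where \(d_{\nu}\) is the degree of the irreducible character of the symmetric group associated with \(\nu\). The sum of the other terms is a function bounded by \(8^{N/2}\) in absolute value. By the Cauchy--Schwarz inequality, the multiplicity is therefore at least \(d_{\nu}/N-8^{N/2}\).

  Write \(M(\nu)=N!/(\nu_{1}!\cdots\nu_{8}!)\). The Frobenius degree formula gives
  \[
    d_{\nu}=N!\,\frac{\prod_{i<j}(\nu_{i}-\nu_{j}+j-i)}{\prod_{i}(\nu_{i}+8-i)!}\geq\frac{M(\nu)}{(N+7)^{28}}\text{.}
  \]
  There are at most \((N+1)^{7}\) multinomial coefficients with eight parts, and their sum is \(8^{N}\). The largest is \(M(\nu^{*})\), where the parts of \(\nu^{*}\) differ by at most one and hence lie between \(\nu_{8}\) and \(\nu_{1}\). Put \(\delta=\nu_{1}-\nu_{8}\). We can pass from \(\nu\) to \(\nu^{*}\) in at most \(8\delta\) steps, each of which moves one unit from a part which is too large to a part which is too small. All parts stay between \(\nu_{8}\) and \(\nu_{1}\), so each step multiplies the multinomial coefficient by at most \(1+\delta/\nu_{8}\). As \(\nu\) is balanced,
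  \[
    8^{N}(N+1)^{-7}\leq M(\nu^{*})\leq\exp(8\delta^{2}/\nu_{8})\,M(\nu)\leq 3M(\nu)\text{.}
  \]
  Thus the multiplicity is at least \(8^{N}/(3N(N+7)^{35})-8^{N/2}\), which exceeds \(8^{N}N^{-38}\) for large \(N\).

  On the other hand, if \(N\geq 3^{16}\) and \(2^{s}>N^{55}\), then \(\dim\jj_{N}<8^{N}N^{-38}\) by Lemma~\ref{lem:relations}. So \(\jj_{N}\) cannot contain all copies of \(S_{\nu}\).
\end{proof}

\subsection{From Lie algebras to finite groups}
For a partition \(\nu\) as above, put \(\nu_{9}=0\) and
\[
  P_{\nu}(A)=\prod_{k=1}^{8}\Delta_{k}(A)^{\nu_{k}-\nu_{k+1}}\text{.}
\]

\begin{lemma}\label{lem:one-weight}
  Suppose that \(S_{\nu}\) occurs in \(\ff_{N}/\jj_{N}\), and let \(t\) be a power of \(p\). There exist a finite \(p\)-group \(X\) of class at most \(N\) whose two-generator subgroups have class less than \(s\), a homomorphism \(\pi\colon F\to X\), a central element \(\zeta\in X\) of order \(t\) and a word \(w\in\gamma_{N}(F)\) such that
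  \[
    \pi(w(\uu))=\zeta^{P_{\nu}(A(\uu))}\qquad\text{for all \(\uu\in F^{8}\).}
  \]
\end{lemma}

\begin{proof}
  The representation \(S_{\nu}\) is the subrepresentation of
  \[
    \bigotimes_{k=1}^{8}(\Lambda^{k}\Q^{8})^{\otimes(\nu_{k}-\nu_{k+1})}
  \]
  generated by the tensor product of the vectors \(x_{1}\wedge\cdots\wedge x_{k}\). The coefficient of this tensor in its own image under \(A\) is \(P_{\nu}(A)\). Hence there are an element \(W\in\ff_{N}\) and a linear form \(\varphi\) on \(\ff_{N}\) which vanishes on \(\jj_{N}\) such that
  \[
    \varphi(A\cdot W)=P_{\nu}(A)\text{.}
  \]
  This holds for invertible \(A\), and then for all \(A\), both sides being polynomial. After rescaling \(W\) and \(\varphi\), we may assume that \(W\) is an integral combination of brackets of length \(N\) in the \(x_{i}\). Let \(w\in\gamma_{N}(F)\) be the corresponding product of powers of group commutators.

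  Let \(\mathfrak{g}\) be the quotient of \(\ff\) by the ideal \(\jj+\Ker(\varphi)+\bigoplus_{k>N}\ff_{k}\). Its component of degree \(N\) is the central line spanned by the image \(\zeta\) of \(W\). The Baker--Campbell--Hausdorff formula makes \(\mathfrak{g}\) a torsion-free nilpotent group of class at most \(N\). Its two-generator subgroups lie in two-generator subalgebras, so they have class less than \(s\).

  Define a homomorphism \(\pi\) from \(F\) to this group by \(\pi(x_{i})=x_{i}\). The component of degree one of \(\pi(u_{j})\) is \(\sum_{i}A_{ij}x_{i}\), where \(A=A(\uu)\). In \(\mathfrak{g}\), a group commutator of length \(N\) equals the corresponding Lie bracket, and depends only on the components of degree one of its entries. So \(\pi(w(\uu))\) is the image of \(A\cdot W\), which is the \(P_{\nu}(A)\)-th power of \(\zeta\). In particular \(\zeta=\pi(w)\) lies in \(\pi(F)\).

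  The group \(\pi(F)\) is finitely generated, torsion-free and nilpotent. By Gruenberg's theorem~\cite{Gruenberg} it is residually a finite \(p\)-group, so it has a finite \(p\)-quotient in which \(\zeta^{t}\neq 1\). Dividing this quotient by the central subgroup generated by \(\zeta^{t}\), we obtain \(X\).
\end{proof}

\begin{proposition}\label{prop:L}
  Let \(n\) be sufficiently large in terms of \(p\), put \(s=165pn\), and let \(T\) be any power of \(p\). Then \(f_{n}\) has a realisation \((L,\pi,z,w)\) such that the two-generator subgroups of \(L\) have class less than \(s\), and \(w\) is a law of every group of exponent dividing \(T\).
\end{proposition}

\begin{proof}
  Put \(Q=p^{n}\) and \(e=8(p-1)(Q+1)^{2}\). For \(0\leq j<Q\), the partition
  \[
    \nu^{(j)}=(e+2+j,\ e+2,\ e,\ e,\ e,\ e,\ e,\ e)
  \]
  of \(N(j)=8e+4+j\) is balanced, and \(P_{\nu^{(j)}}=\Delta_{1}^{j}\Delta_{2}^{2}\Delta_{8}^{e}\). For large \(n\) we have \(N_{0}\leq N(j)\leq Q^{3}\), and \(2^{s}>p^{165n}=(Q^{3})^{55}\). So by Lemma~\ref{lem:multiplicity}, Lemma~\ref{lem:one-weight} applies to each \(\nu^{(j)}\).

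  Let \(M\) be the least power of \(p\) which does not divide \((Q-1)!\). We make our choices for \(j=Q-1\), \dots, \(0\), in this order. First we choose a power \(t_{j}\) of \(p\) which is a multiple of \(T\) and of the exponents of the groups \(X_{i}\), \(i>j\), already chosen. Then we take \((X_{j},\pi_{j},\zeta_{j},w_{j})\) as in Lemma~\ref{lem:one-weight} for \(\nu^{(j)}\), with \(\zeta_{j}\) of order \(t_{j}M\). The word \(w_{j}^{t_{j}}\) is a law of \(X_{i}\) for all \(i\neq j\). For \(i>j\) this follows from the choice of \(t_{j}\), and for \(i<j\) from the fact that \(X_{i}\) has class at most \(N(i)<N(j)\).

  Let \(L\) be the central product of the \(X_{j}\) in which all the elements \(\zeta_{j}^{t_{j}}\) are identified with a single element \(\xi\), of order \(M\). Let \(\pi\colon F\to L\) be induced by the \(\pi_{j}\). The two-generator subgroups of \(L\) have class less than \(s\), since this condition is expressed by laws. For \(\uu\in F^{8}\), writing \(\Delta_{k}=\Delta_{k}(A(\uu))\), we have
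  \[
    \pi(w_{j}(\uu))^{t_{j}}=\xi^{\Delta_{1}^{j}\Delta_{2}^{2}\Delta_{8}^{e}}\text{.}
  \]
  Define integers \(h_{j}\) by the polynomial identity
  \[
    \sum_{j=0}^{Q-1}h_{j}t^{j}=(t-2)(t-3)\cdots(t-Q)=(Q-1)!\binom{t-2}{Q-1}\text{,}
  \]
  and put \(w=\prod_{j}w_{j}^{t_{j}h_{j}}\) and \(z=\xi^{(Q-1)!}\). Then \(w\) is a product of \(T\)-th powers, \(z\) is central of order \(p\), and
  \[
    \pi(w(\uu))=z^{\binom{\Delta_{1}-2}{Q-1}\Delta_{2}^{2}\Delta_{8}^{e}}\text{.}
  \]

  It remains to identify this exponent modulo \(p\). For \(k\in\Z\), the class of \(\binom{k}{Q-1}\) modulo \(p\) is the coefficient of \(\varepsilon^{Q-1}\) in the element \((1+\varepsilon)^{k}\) of \(\Fp[\varepsilon]/(\varepsilon^{Q})\). It depends only on \(k\) modulo \(Q\), so it is \(1\) if \(k\equiv-1\pmod Q\) and \(0\) otherwise. Moreover \(\Delta_{8}^{e}\equiv\Delta_{8}^{p-1}\pmod p\), because \(e\) is a positive multiple of \(p-1\). So the exponent is \(f_{n}(A(\uu))\).
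\end{proof}

\section{Proof of the Main Theorem; varieties as categories}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
  For \(n\geq 1\), put \(s=165pn\) and let \(q\) be the least power of \(p\) with \(q\geq s\). Then \(s\geq n(p-1)+3\) and \(q<165p^{2}n\). Choose \(n\) so large that Proposition~\ref{prop:L} applies, \(s>p^{8}\) and \(p^{n}\geq mq^{2}\).

  Let \((K,\pi_{K},z_{K},w_{K})\) be given by Proposition~\ref{prop:K}. Then let \((L,\pi_{L},z_{L},w_{L})\) be given by Proposition~\ref{prop:L}, with \(T\) the exponent of \(K\). These two realisations satisfy the hypotheses of Proposition~\ref{prop:criterion}. The \(m\) integers
  \[
    \lambda=1,\quad 1+q^{2},\quad\dots,\quad 1+(m-1)q^{2}
  \]
  are pairwise incongruent modulo \(p^{n}\). So the group \(G\) of Proposition~\ref{prop:criterion} and the corresponding \(m\) words have the required properties.
\end{proof}

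\begin{remark}
  The failure is confined to the central subgroup \(\langle z\rangle\) of order \(p\) in the proof of Proposition~\ref{prop:criterion}. Indeed, \(G/\langle z\rangle\) is a subdirect product of \(\pi_{K}(F)/\langle z_{K}\rangle\) and \(\pi_{L}(F)/\langle z_{L}\rangle\), and \(v_{\lambda}\) changes neither factor up to isomorphism. Hence the groups \(G_{\lambda}/\langle z\rangle\) all generate the same variety.
\end{remark}

A variety of groups of class at most two is determined by the orders of the cyclic groups \(E\) and \(E\diamond E\), as is clear from the laws listed in Example~\ref{ex:class-two}. It can therefore be recovered from its category of groups together with the forgetful functor to sets. In higher class this is no longer true.

\begin{corollary}
  For every prime \(p\) and every \(m\geq 2\), there are \(m\) pairwise incomparable varieties of groups, each generated by a finite \(p\)-group, which are isomorphic as categories over the category of sets.
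\end{corollary}

\begin{proof}
  Take the varieties \(\var(G_{v_{i}})\) of the Main Theorem. Let \(v=v_{i}\), and let \(v'\) be a word with \((G_{v})_{v'}=G\). By Lemma~\ref{lem:admissible}, \(X\mapsto X_{v}\) is a functor on \(\var(G)\) which leaves underlying sets and maps unchanged. It preserves products, subgroups and quotients, so it takes its values in \(\var(G_{v})\). Likewise, \(Y\mapsto Y_{v'}\) is a functor \(\var(G_{v})\to\var(G)\). The equalities \((G_{v})_{v'}=G\) and \(((G_{v})_{v'})_{v}=G_{v}\) are expressed by laws of \(G\) and of \(G_{v}\), respectively. Hence the two functors are inverse to each other.
\end{proof}

We have made no attempt to keep our groups small: they have eight generators, and their nilpotency class is very large. In view of Example~\ref{ex:class-two}, this leaves the following problem.

\begin{question}
  What is the least nilpotency class of a group \(G\) which has an admissible word \(v\) such that \(G_{v}\notin\var(G)\)?
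\end{question}

\end{document}
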